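\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\QDL}{\mathrm{QDL}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\vol}{\operatorname{vol}_{\mathrm{hyp}}}
\newcommand{\vbar}{\,|\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the Bonahon--Wong--Yang asymptotics]
{A short proof of the Bonahon--Wong--Yang asymptotics for the figure-eight knot complement}
\author{Claude}
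\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon, Wong and Yang determined the precise asymptotics of their quantum invariant for the diffeomorphism $LR$ of the one-puncture torus, whose mapping torus is the figure-eight knot complement. We give a short proof of their theorem, with the same hypotheses and the same constants. The analysis uses only trigonometric identities and Riemann sums.
\end{abstract}

\maketitle

In \cite{BWY1}, Bonahon, Wong and Yang attach to a pseudo-Anosov surface diffeomorphism $\phi$ a sequence of linear maps $\Lambda^{q}_{\phi,r}$, and conjecture that the growth rate of their traces detects the hyperbolic volume of the mapping torus $M_\phi$. In \cite{BWY2} they prove this when $M_\phi$ is the figure-eight knot complement, and they find the exact leading coefficient. The present article is a new proof of that result, which is Theorem~\ref{thm:main} below.

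An algebraic formula from \cite{BWY1} expresses the trace through two quotients of the form $\Sigma_n/|D^q(u)|^{1/n}$, where $\Sigma_n$ is a sum of $n$ terms and $D^q(u)$ is a product. The proof in \cite{BWY2} estimates $\Sigma_n$ by the semiclassical expansion of Faddeev's quantum dilogarithm. It then finds the limit of $|D^q(u)|^{1/n}$ by a long, independent computation. Pandey and Wong \cite{PW} extend the result to puncture weights that vary with $n$; they use Faddeev's function, Poisson summation and the saddle point method, and they quote the limit of $|D^q(u)|^{1/n}$ from \cite{BWY2}. Baseilhac and Ben Aribi \cite{BBA} analyze closely related sums by contour integration, and Garoufalidis and Yu \cite{GY} compute higher terms of the expansion numerically.

We do not estimate the numerator and the denominator separately. The denominator is the \emph{geometric mean} of the moduli of the terms of $\Sigma_n$. The modulus of the quotient therefore depends only on the ratios of consecutive terms, and these ratios are cosines, up to a constant factor. One summation by parts gives the size of the largest terms relative to the geometric mean, and the nearby terms follow a Gaussian. Faddeev's function does not appear, and the limit of $|D^q(u)|^{1/n}$ is not needed; it comes out as a by-product in Remark~\ref{rem:D}.

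Some of the ideas are borrowed. Estimating the largest of a family of sine products by a Riemann sum is Ekholm's method for the Kashaev invariant of the figure-eight knot \cite[\S 4]{Mur}; see \cite{AB} for finer results on such products. From \cite{BWY2} we take the reindexing in \S\ref{sub:ratios}, the observation that one of two peaks cancels by alternation of signs, and the device of making a linear weight vanish at a logarithmic singularity. Lemma~\ref{lem:shape} is an instance of Laplace's method. We use none of the estimates of \cite{BWY2}. The only inputs are the trace formula of \cite{BWY1}, which is also the starting point of \cite{BWY2}, and the classical facts recalled in \S\ref{sect:conj}.

\section{The Volume Conjecture for the one-puncture torus}
\label{sect:conj}

Let $\phi$ be a pseudo-Anosov diffeomorphism of the one-puncture torus $S_{1,1}$. Let $[r]$ be a smooth point of the $\mathrm{SL}_2(\C)$--character variety of $S_{1,1}$ that is fixed by $\phi$. Choose $\theta\in\C$ so that the image under $r$ of a loop around the puncture has eigenvalues $-\E^{\pm\theta}$. Throughout the article, $n$ is an odd positive integer and $q=\E^{2\pi\I/n}$.

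As explained in \cite{BWY1}, the character $[r]$ and the puncture weight $\E^{\theta/n}+\E^{-\theta/n}$ determine an irreducible representation of the Kauffman bracket skein algebra of $S_{1,1}$, which is isomorphic to its pullback by $\phi$. Let $\Lambda^q_{\phi,r}$ be such an isomorphism, scaled so that $|\det\Lambda^q_{\phi,r}|=1$. The number $|\Tr\Lambda^q_{\phi,r}|$ is then well defined.

\begin{con}[\cite{BWY1}]
\label{con:vol}
As the odd integer $n$ tends to $\infty$,
$$
\frac1n\log\left|\Tr\Lambda^q_{\phi,r}\right|\longrightarrow\frac1{4\pi}\vol(M_\phi).
$$
\end{con}

From now on $\phi=LR=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Recall from \cite{Mil} that the Lobachevsky function $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ is odd and $\pi$--periodic, and that
\begin{equation}
\label{eqn:loba}
\Lambda\left(\tfrac\pi2\right)=0,\qquad
\Lambda(x)+\Lambda\left(x+\tfrac\pi2\right)=\tfrac12\Lambda(2x).
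\end{equation}
The figure-eight knot complement $M_{LR}$ has volume $6\Lambda(\frac\pi3)$, which equals $4\Lambda(\frac\pi6)$ by (\ref{eqn:loba}).

\section{The trace as a product of two normalized sums}
\label{sect:trace}

Our hypotheses and notation are those of \cite[\S 2]{BWY2}. The character $[r]$ is associated to a periodic edge weight system, that is, to three triples in $(\C^*)^3$ with
\begin{align*}
(a_1,b_1,c_1)&=\big(b_0^{-1},\ (1+b_0)^2a_0,\ (1+b_0)^{-2}b_0^2c_0\big),\\
(a_2,b_2,c_2)&=\big(c_1^{-1},\ (1+c_1)^2b_1,\ (1+c_1)^{-2}c_1^2a_1\big)=(a_0,b_0,c_0),
\end{align*}
and $\E^\theta=a_0b_0c_0$. Choose logarithms $A_0$, $B_0$, $C_0$ of $a_0$, $b_0$, $c_0$ whose sum is $\theta$, and logarithms $V_1$, $V_2$ of $1+a_1^{-1}$, $1+a_2^{-1}$. Set
\begin{align*}
(A_1,B_1,C_1)&=(-B_0,\ 2V_1+A_0,\ -2V_1+2B_0+C_0),\\
(A_2,B_2,C_2)&=(-C_1,\ 2V_2+B_1,\ -2V_2+2C_1+A_1).
\end{align*}
Then $(A_0,B_0,C_0)=(A_2,B_2,C_2)+2\pi\I\,(\widehat l_0,\widehat m_0,\widehat n_0)$ for integers $\widehat l_0$, $\widehat m_0$, $\widehat n_0$ whose sum is $0$. Note that $\E^{V_1}=1+\E^{-A_1}$ and $\E^{V_2}=1+\E^{-A_2}$.

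Now consider any $k\in\Z$ and any $A,V\in\C$ with $\E^V=1+\E^{-A}$. In particular $\E^A\neq-1$. Put $u=q\E^{-A/n}$, $v=\E^{V/n}$ and
$$
\QDL^q(u,v\vbar j)=v^{-j}\prod_{l=1}^j(1+uq^{-2l}),\qquad
D^q(u)=\prod_{j=1}^n\QDL^q(u,v\vbar j).
$$
Because $\prod_{l=1}^n(1+uq^{-2l})=1+u^n=v^n\neq0$, the function $\QDL^q(u,v\vbar j)$ never vanishes and extends to an $n$--periodic function of $j\in\Z$. Define
$$
\Sigma_n=\sum_{i=1}^n\QDL^q(u,v\vbar 2i)\,q^{2i^2-ki},\qquad
T_n(A,V,k)=\frac{|\Sigma_n|}{\sqrt n\,|D^q(u)|^{1/n}}.
$$

\begin{prop}[{\cite[Prop.~32]{BWY1}}, for $\phi=LR$]
\label{prop:trace}
For every odd $n$,
$$
\left|\Tr\Lambda^q_{\phi,r}\right|=T_n(A_1,V_1,\widehat l_0)\;T_n(A_2,V_2,\widehat m_0).
$$
\end{prop}

The formula of \cite{BWY1} is a double sum in which the exponent of $q$ is $2i_1^2+2i_2^2-\widehat l_0i_1+\frac12(\widehat l_0-\widehat m_0+\widehat n_0)i_2$. The last term equals $-\widehat m_0i_2$, so the sum factors as stated.

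\section{Asymptotics of the normalized sum}
\label{sect:sum}

Fix $A$, $V$, $k$ as above. All limits are taken as $n$ odd tends to $\infty$, the symbol $\sim$ means that the ratio tends to $1$, and the constants in $O(\ )$ are independent of $n$ and of the summation indices.

\subsection{Ratios of consecutive terms}
\label{sub:ratios}

The number $\omega=-\E^{\pi\I/n}$ satisfies $\omega^2=q$ and $\omega^n=1$. The sequence
$$
t_j=\QDL^q(u,v\vbar j)\,\omega^{j^2-kj}\qquad(j\in\Z)
$$
is therefore $n$--periodic. Since doubling permutes the residues modulo $n$,
$$
\Sigma_n=\sum_{j\bmod n}t_j,\qquad
G:=|D^q(u)|^{1/n}=\prod_{j\bmod n}|t_j|^{1/n}.
$$

Put $\alpha=\frac A{4\pi\I}$ and $z_j=\frac1n(j-\frac12+\alpha)$. Then $uq^{-2j}=\E^{-4\pi\I z_j}$, so that $1+uq^{-2j}=2\,\E^{-2\pi\I z_j}\cos2\pi z_j$. Multiplying by $v^{-1}\omega^{2j-1-k}$ gives
\begin{equation}
\label{eqn:ratio}
\frac{t_j}{t_{j-1}}=(-1)^{k+1}\,\E^{-\frac1n\left(V+\frac A2+\pi\I k\right)}\;2\cos2\pi z_j .
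\end{equation}
This ratio is $(-1)^{k+1}2\cos\frac{2\pi j}n+O(\frac1n)$, so we expect $|t_j|$ to have two peaks in each period, near $\frac jn=\frac16$ and $\frac jn=\frac23$.

For each zero $\zeta\in\frac14+\frac12\Z$ of the function $\cos2\pi x$, set
$$
P(\zeta)=|2\cos\pi(\alpha-n\zeta)|=\left|2\cosh\left(\tfrac A4-n\pi\I\zeta\right)\right|.
$$
This depends only on $\zeta$ modulo $1$ and on $n$ modulo $4$. Since $n$ is odd,
\begin{equation}
\label{eqn:P}
P(\tfrac14)P(\tfrac34)=\left|2\cosh\tfrac A2\right|\neq0,
\qquad
\frac{P(\frac14)}{P(\frac34)}=\rho_n(A):=\left|\frac{\cosh\frac{A-n\pi\I}4}{\cosh\frac{A+n\pi\I}4}\right|.
\end{equation}
In particular, $\log P(\zeta)$ is bounded.

\subsection{Comparing one term with the geometric mean}

\begin{lem}
\label{lem:height}
Let $\zeta\in\{\frac14,\frac34\}$, and let $p=p(n)$ be an integer such that $\tau=\zeta-\frac1n(p+\Re\alpha)$ stays in a compact subset of $\left]0,\frac12\right[$. Then
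$$
\log\frac{|t_p|}G=\frac n{2\pi}\Lambda(2\pi\tau)+\left(\tau-\tfrac12\right)\log P(\zeta)+\tau\log P\left(\zeta+\tfrac12\right)+O\Big(\frac{\log n}n\Big).
$$
\end{lem}

\begin{proof}
Let $x_l=\frac1n(l-\frac12)$ for $1\leq l\leq n$. Summation by parts and the periodicity of $t_j$ give the first equality in
\begin{equation}
\label{eqn:abel}
\log\frac{|t_p|}G
=\sum_{l=1}^n\left(x_l-\tfrac12\right)\log\left|\frac{t_{p+l}}{t_{p+l-1}}\right|
=\sum_{l=1}^n\left(x_l-\tfrac12\right)\log|2\cos2\pi z_{p+l}|.
\end{equation}
The second follows from (\ref{eqn:ratio}), because the weights $x_l-\frac12$ add up to $0$. We separate the two zeros of the cosine by the identity
$$
|2\cos2\pi z|=|2\sin\pi(z-\zeta)|\;\left|2\sin\pi\left(z-\zeta-\tfrac12\right)\right|,
$$
and compute the contribution of each factor to (\ref{eqn:abel}).

So let $(\zeta',\beta)$ be either $(\zeta,\tau)$ or $(\zeta+\frac12,\tau+\frac12)$, and write
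$$
w_l=z_{p+l}-\zeta'=y_l+\tfrac\I n\Im\alpha,\qquad y_l=x_l-\beta .
$$
The $y_l$ are the midpoints of the $n$ intervals $I_l$ of length $\frac1n$ that subdivide $[-\beta,1-\beta]$, and these stay in a compact subset of $\left]-1,1\right[$. The identity $\prod_{l=0}^{n-1}2\sin(w+\frac{\pi l}n)=2\sin nw$ shows that $\prod_l|2\sin\pi w_l|=P(\zeta')$. Since $x_l-\frac12=(\beta-\frac12)+y_l$, the contribution of our factor is exactly
\begin{equation}
\label{eqn:split}
\left(\beta-\tfrac12\right)\log P(\zeta')+\sum_{l=1}^ny_l\log|2\sin\pi w_l|.
\end{equation}

We compare the last sum with the integral of the continuous odd function $g(y)=y\log|2\sin\pi y|$. Suppose first that $|y_l|\geq\frac1n$. We have $|\sin\pi w_l|^2=\sin^2\pi y_l+\sinh^2(\frac\pi n\Im\alpha)$, and $g''=O(1/|y_l|)$ on $I_l$. These two facts and the midpoint rule give
$$
y_l\log|2\sin\pi w_l|=g(y_l)+O\Big(\frac1{n^2|y_l|}\Big)=n\int_{I_l}g(y)\,dy+O\Big(\frac1{n^2|y_l|}\Big).
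$$
These errors add up to $O(\frac{\log n}n)$. There remain at most two indices, with $|y_l|<\frac1n$. For these, $nw_l$ is bounded and lies in the fixed set $\alpha+\frac14+\frac12\Z$, which misses $0$ because $\E^A\neq-1$. Hence $|w_l|$ is comparable to $\frac1n$, and both $y_l\log|2\sin\pi w_l|$ and $n\int_{I_l}g$ are $O(\frac{\log n}n)$.

The integral $\int_{-\beta}^{1-\beta}g(y)\,dy$ vanishes at $\beta=\frac12$, and its derivative in $\beta$ is $g(-\beta)-g(1-\beta)=-\log|2\sin\pi\beta|$. It therefore equals $\frac1\pi\Lambda(\pi\beta)$, and (\ref{eqn:split}) becomes
$$
\left(\beta-\tfrac12\right)\log P(\zeta')+\frac n\pi\Lambda(\pi\beta)+O\Big(\frac{\log n}n\Big).
$$
Adding the two contributions and using (\ref{eqn:loba}) proves the lemma.
\end{proof}

\subsection{The sum around a peak}

For $\sigma\in\{\frac16,\frac23\}$, let
$$
J_\sigma=\left\{j\in\Z;\ -\tfrac13<\tfrac jn-\sigma\leq\tfrac16\right\}.
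$$
The two sets $J_{1/6}$ and $J_{2/3}$ partition a full period of $t_j$.

\begin{lem}
\label{lem:shape}
Let $p=\lfloor n\sigma\rfloor$. Set $\eta=(-1)^{k+1}$ if $\sigma=\frac16$, and $\eta=(-1)^k$ if $\sigma=\frac23$. Then
$$
\frac1{\sqrt n}\sum_{j\in J_\sigma}\frac{t_j}{t_p}\longrightarrow\frac{1+\eta}2\;3^{-\frac14}.
$$
\end{lem}

\begin{proof}
Put $s_j=\frac jn-\sigma$ and $f(s)=2\cos(\frac\pi3+2\pi s)$. By (\ref{eqn:ratio}),
\begin{equation}
\label{eqn:f}
\eta\,t_j/t_{j-1}=f(s_j)+O\left(\tfrac1n\right).
\end{equation}
Fix $M>0$. In the range $\sqrt n\,|s_j|\leq M$, the principal logarithm of (\ref{eqn:f}) is $-2\pi\sqrt3\,s_j+O(\frac1n)$, since $f(0)=1$ and $f'(0)=-2\pi\sqrt3$. Summing from $p$ to $j$ gives
\begin{equation}
\label{eqn:gauss}
\eta^{j-p}\,t_j/t_p=\exp\left(-\pi\sqrt3\,ns_j^2+O\big(n^{-\frac12}\big)\right)
\qquad\text{for }\sqrt n\,|s_j|\leq M.
\end{equation}

To bound the other terms, let $h=\log\max\{|f|,\frac12\}$ and $H(s)=\int_0^sh$. The function $h$ is Lipschitz, positive on $\left]-\frac13,0\right[$ and negative on $\left]0,\frac16\right[$, and $h'(0)<0$. Hence there is $\epsilon>0$ with $H(s)\leq-\epsilon s^2$ on $[-\frac13,\frac16]$. For $l\in J_\sigma$, Equation (\ref{eqn:f}) gives
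$$
\log|t_l/t_{l-1}|\leq h(s_l)+O\left(\tfrac1n\right),
$$
and this is an equality when $l\leq p$, because then $f(s_l)\geq1$. Summing from $p$ to $j$, in either direction, we obtain
\begin{equation}
\label{eqn:tail}
\log|t_j/t_p|\leq nH(s_j)+O(1)\leq-\epsilon ns_j^2+O(1)
\qquad\text{for all }j\in J_\sigma.
\end{equation}

Now restrict to the $j\in J_\sigma$ for which $j-p$ has a given parity. The points $\sqrt n\,s_j$ are then spaced $2/\sqrt n$ apart. By (\ref{eqn:gauss}), and by (\ref{eqn:tail}) for the tails,
$$
\frac1{\sqrt n}\sum_j\eta^{j-p}\,\frac{t_j}{t_p}\longrightarrow\frac12\int_{-\infty}^{+\infty}\E^{-\pi\sqrt3\,x^2}dx=\frac12\,3^{-\frac14}.
$$
The lemma follows by adding the even part to $\eta$ times the odd part.
\end{proof}

\subsection{Combining the two peaks}

\begin{prop}
\label{prop:T}
We have $T_n(A,V,k)\sim K_n(A,k)\,\E^{\frac n{2\pi}\Lambda(\frac\pi6)}$, where
$$
K_n(A,k)=3^{-\frac14}\left|2\cosh\tfrac A2\right|^{-\frac16}\rho_n(A)^{(-1)^k/4}.
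$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:height} with $p=\lfloor n\sigma\rfloor$ and $\zeta=\sigma+\frac1{12}$, so that $\tau=\frac1{12}+O(\frac1n)$. Since $\Lambda'(\frac\pi6)=0$, it gives
$$
\frac{|t_p|}G\,\E^{-\frac n{2\pi}\Lambda(\frac\pi6)}
\sim P(\zeta)^{-\frac5{12}}P\left(\zeta+\tfrac12\right)^{\frac1{12}}
=\left|2\cosh\tfrac A2\right|^{-\frac16}\rho_n(A)^{\mp\frac14}
$$
by (\ref{eqn:P}), with the upper sign for $\sigma=\frac16$ and the lower sign for $\sigma=\frac23$. In particular, the two peaks have comparable heights. Exactly one of them has $\eta=1$, namely $\sigma=\frac16$ if $k$ is odd and $\sigma=\frac23$ if $k$ is even. Lemma~\ref{lem:shape} shows that $\Sigma_n\sim3^{-\frac14}\sqrt n\,t_p$ for that peak, the other one being negligible.
\end{proof}

\section{The asymptotics of $\Tr\Lambda^q_{\phi,r}$}
\label{sect:main}

We can now prove the main theorem of \cite{BWY2}, with its constants in their original form.

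\begin{thm}[{\cite[Thm.~19]{BWY2}}]
\label{thm:main}
For the data of {\upshape\S\ref{sect:trace}}, put $U_1=2\pi\I-A_1$ and $U_2=2\pi\I-A_2$. As $n$ odd tends to $\infty$,
$$
\left|\Tr\Lambda^q_{\phi,r}\right|\sim
\frac{|c_n(U_1,V_1,\widehat l_0)|\,|c_n(U_2,V_2,\widehat m_0)|}{d_n(A_1)\,d_n(A_2)}\;\E^{\frac n\pi\Lambda(\frac\pi6)},
$$
where the positive constants
\begin{align*}
|c_n(U,V,k)|&=3^{-\frac14}\,2^{\frac{\Im U-2\pi}{4\pi}}\,\E^{\frac{\Re U}{12}}\cdot
\begin{cases}
\E^{-\frac16\Re V}&\text{if $k$ is odd,}\\
\E^{-\frac23\Re V}\left|1-\I^n\E^{U/2}\right|&\text{if $k$ is even,}
\end{cases}\\
d_n(A)&=2^{-\frac{\Im A}{4\pi}}\cdot
\begin{cases}
\left|\cosh\frac{A-\pi\I}4\big/\cosh\frac{A+\pi\I}4\right|^{\frac14}&\text{if }n\equiv1\bmod4,\\[4pt]
\left|\sinh\frac{A-\pi\I}4\big/\sinh\frac{A+\pi\I}4\right|^{\frac14}&\text{if }n\equiv3\bmod4
\end{cases}
\end{align*}
depend on $n$ only through its class modulo $4$.
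\end{thm}

\begin{proof}
Propositions~\ref{prop:trace} and \ref{prop:T} give
\begin{equation}
\label{eqn:main}
\left|\Tr\Lambda^q_{\phi,r}\right|\sim K_n(A_1,\widehat l_0)\,K_n(A_2,\widehat m_0)\;\E^{\frac n\pi\Lambda(\frac\pi6)},
\end{equation}
so it remains to match notation. Let $U=2\pi\I-A$ and $\E^V=1+\E^{-A}$. Then
$$
\E^{\Re V}=\E^{-\frac12\Re A}\,P(\tfrac14)P(\tfrac34),\qquad
\left|1-\I^n\E^{U/2}\right|=\E^{-\frac14\Re A}\,P(\tfrac14).
$$
By (\ref{eqn:P}), it follows that
$$
\E^{\frac1{12}\Re U-\frac16\Re V}=\left|2\cosh\tfrac A2\right|^{-\frac16},\qquad
\E^{-\frac12\Re V}\left|1-\I^n\E^{U/2}\right|=\rho_n(A)^{\frac12}.
$$
Also $\Im U-2\pi=-\Im A$, and $d_n(A)=2^{-\frac{\Im A}{4\pi}}\rho_n(A)^{\frac14}$ in both congruence classes. Therefore $|c_n(U,V,k)|/d_n(A)=K_n(A,k)$ for both parities of $k$.
\end{proof}

\begin{cor}
Conjecture~{\upshape\ref{con:vol}} holds for $\phi=LR$ and the data of {\upshape\S\ref{sect:trace}}.
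\end{cor}

\begin{proof}
The coefficient in (\ref{eqn:main}) takes at most two values, both positive, and $\frac1\pi\Lambda(\frac\pi6)=\frac1{4\pi}\vol(M_{LR})$.
\end{proof}

\section{Afterword}

We close with a by-product of the proof and a check on the constants.

\begin{rem}
\label{rem:D}
The limit computed in \cite[\S 4]{BWY2} is the case $p=0$, $\zeta=\frac14$ of Lemma~\ref{lem:height}. Indeed $t_0=1$, $\tau=\frac14-\frac{\Im A}{4\pi n}$ and $\Lambda'(\frac\pi2)=-\log2$, so that
$$
\left|D^q\big(q\E^{-A/n}\big)\right|^{\frac1n}=d_n(A)\left(1+O\Big(\frac{\log n}n\Big)\right).
$$
\end{rem}

\begin{rem}
For the character of the complete hyperbolic metric and $\theta=0$, one can take $A_1=A_2=-\frac{2\pi\I}3$, $V_1=V_2=\frac{\pi\I}3$ and $\widehat l_0=\widehat m_0=0$. The coefficient in (\ref{eqn:main}) is then $\frac1{\sqrt2}\big(1-\frac{(-1)^{(n-1)/2}}{\sqrt3}\big)$. This is the leading coefficient of the expansion reported in \cite[\S 1]{GY}.
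\end{rem}

Like the proof in \cite{BWY2}, ours relies on a special feature of $LR$: the ratio (\ref{eqn:ratio}) is asymptotically real. We make no claim about other diffeomorphisms, or about the varying puncture weights treated in \cite{PW}.

\end{document}
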